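\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Polynomial hulls of prescribed topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E20, 46J10, 54F15, 54F45}

\begin{abstract}
We construct a Cantor set in $\C^3$ whose polynomial hull is nontrivial and has topological dimension one. We then use this hull to prescribe the topology of other hulls. If $Y$ is a finite-dimensional Peano continuum with the disjoint arcs property, and $K$ is any uncountable closed subset of $Y$, then $Y$ embeds in some $\C^N$ so that it is the polynomial hull of $K$ and contains no analytic discs. In particular, the Menger curve and every compact connected manifold of dimension at least three occur as polynomial hulls of Cantor sets. This shows that Stout's question on analytic structure in maximal ideal spaces that are manifolds has a negative answer in the topological category.
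\end{abstract}

\maketitle

\section{Introduction}

A bounded complex curve with boundary in a compact set $X\subset\C^N$ lies in the polynomial hull $\h X$, by the maximum principle. Stolzenberg \cite{Stol} discovered that a hull can be \emph{nontrivial}, that is, strictly larger than $X$, without containing any analytic disc. Other examples followed, notably those of Wermer \cite{We}, Duval and Levenberg \cite{DL}, and Dales and Feinstein \cite{DF}. One would like to know how far a nontrivial hull must still resemble a complex curve. Some metric resemblance survives, since $\h X\setminus X$ always has positive two-dimensional Hausdorff measure \cite[Corollary~1.6.8]{St1}. This paper concerns the topological side of the problem.

The topology of the set $X$ was dealt with by Izzo \cite{I1}. He found a Cantor set in $\C^3$ with a nontrivial hull free of analytic discs, and he deduced that any uncountable compact subset of a Euclidean space has an embedding with such a hull. (See also \cite{IL,I3}.) Much less is known about the topology of the hull. Izzo \cite{I2} showed that a nontrivial hull need not contain a topological disc, or any locally connected compact set of dimension at least two with trivial first \v Cech cohomology. That result does not bound the dimension of the hull. In the other direction, Stout \cite{St2} proved that a uniform algebra with smooth generators whose maximal ideal space is a smooth surface consists of functions holomorphic off the Shilov boundary. He asked whether analytic structure is also present when the maximal ideal space is a manifold of higher dimension \cite[Section~5, Question~2]{St2}. Izzo, Samuelsson Kalm, and Wold \cite[Theorem~1.13]{ISW} showed that it is, provided the functions of class $C^1$ are dense in the algebra.

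We will show that the topological type of the pair $(\h X,X)$ can be prescribed within a very large class. A Peano continuum $Y$ has the \emph{disjoint arcs property} if any two paths in $Y$ can be uniformly approximated by paths with disjoint images.

\begin{theorem}\label{main}
Let $Y$ be a Peano continuum of finite topological dimension $n$ with the disjoint arcs property, and let $K$ be an uncountable closed subset of $Y$. Then there is a topological embedding $g:Y\to\C^{4n+15}$ such that
\[ \h{g(K)}=g(Y) \]
and $g(Y)$ contains no analytic discs.
\end{theorem}

The hypothesis on $K$ is necessary, because countable compact sets are polynomially convex. Some hypothesis on $Y$ is needed too, because the local maximum principle excludes graphs and dendrites. Manifolds of dimension at least three have the disjoint arcs property by general position, and the Menger curve has it as well \cite{Be}.

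\begin{corollary}\label{manifolds}
Let $Y$ be the Menger curve, or a compact connected manifold of dimension at least three, with or without boundary. Then there is a Cantor set $X$ in some $\C^N$ such that $\h X$ is homeomorphic to $Y$ and contains no analytic discs.
\end{corollary}

Thus without smoothness the answer to Stout's question is negative in every dimension from three on. The theorem also gives a topological $2$-sphere whose hull is a $3$-ball bounded by the sphere and containing no analytic discs. Taking for $Y$ a large ball about a given set $K$, one recovers \cite[Theorem~1.1]{I1} apart from the ambient dimension.

The proof of Theorem~\ref{main} rests on the existence of a single one-dimensional hull, which we obtain in $\C^3$.

\begin{theorem}\label{onedim}
There is a Cantor set in $\C^3$ whose polynomial hull is nontrivial and has topological dimension one.
\end{theorem}

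\begin{corollary}\label{arc}
There are an arc and a simple closed curve in $\C^3$ whose polynomial hulls are nontrivial and have topological dimension one.
\end{corollary}

Dimension one is the least possible, by the Shilov idempotent theorem. Theorem~\ref{onedim} strengthens \cite[Theorem~1.3]{I1} and, in $\C^3$, the result of \cite{I2} quoted above. To our knowledge it was not known whether any uniform algebra with one-dimensional maximal ideal space can have a proper Shilov boundary.

Our one-dimensional hull resembles Wermer's example \cite{We} in being a limit of branched covers of a disc with increasingly dense branch points. Wermer's covers are finite, so the disc lifts to a relative $2$-cycle of positive degree. We use covers whose fiber is a Cantor set. The fiber is divided into three pieces, and the monodromy exchanges each piece with its complement. Each piece would then carry half the degree of any relative $2$-cycle, so the degree must be zero. This is the familiar paradoxical decomposition associated with a free product of three groups of order two. The purely topological phenomenon, an open map that raises dimension, goes back to Kolmogorov \cite{Ko}. Our main task is to realize these covers inside Stein surfaces, with estimates that allow the construction to be iterated.

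To prove Theorem~\ref{main} we thread copies of the one-dimensional hull through $Y$. We combine the use of real-valued generators in \cite{ISW,I1} with a deformation in the spirit of the constructions of dimension-raising maps in \cite{Wa,Be}. We have not tried to minimize the number $4n+15$, and our methods leave the following question open.

\begin{question}
Is there a nontrivial polynomial hull of topological dimension one in $\C^2$?
\end{question}

Section~\ref{prelim} collects the standard results we need. The Stein surfaces are introduced in Section~\ref{surfaces}, and Theorem~\ref{onedim} and Corollary~\ref{arc} are proved in Section~\ref{hullone}. Section~\ref{peano} contains the topological part of the proof of Theorem~\ref{main}, which is completed in Section~\ref{prescribed}.

\section{Preliminaries}\label{prelim}

For compact $X\subset\C^N$, the \emph{polynomial hull} $\h X$ is the set of points $w$ such that $|p(w)|\le\max_X|p|$ for all polynomials $p$. The uniform closure of the polynomials on $X$ is $P(X)$. The open unit disc is $D$, and $bD$ is the concentric disc of radius $b$. A set \emph{contains no analytic discs} if every holomorphic map of $D$ into it is constant. A \emph{Peano continuum} is a compact, connected, locally connected metric space. Topological dimension means covering dimension, for which we refer to \cite{HW}.

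We use the following facts about hulls; see \cite{St1}. A compact polynomially convex set has a basis of compact polynomially convex neighborhoods. By Rossi's local maximum principle, a relatively open set $U\subset\h X\setminus X$ lies in the hull of its boundary in $\h X$. Finally, suppose the fibers over $\R^k$ of a compact set $Y\subset\R^k\times\C^l$ are polynomially convex. Then $Y$ is polynomially convex, and by the antisymmetric decomposition a continuous function belongs to $P(Y)$ as soon as it is a uniform limit of polynomials on each fiber.

We also use the following facts about Stein manifolds.

\begin{enumerate}
\item[(S1)] A complex manifold with a continuous strictly plurisubharmonic exhaustion function is Stein \cite{Na}.
\item[(S2)] If $E$ is compact in a Stein manifold $S$, then a continuous function plurisubharmonic near the $\OO(S)$-hull of $E$ has the same maximum on that hull as on $E$. (Apply the equality of holomorphic and plurisubharmonic hulls in a Runge neighborhood of the hull.)
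\item[(S3)] A Stein surface $S$ embeds in $\C^5$, and the proper maps are dense among the holomorphic maps $S\to\C^3$. These are theorems of Bishop and Narasimhan; see \cite[Section~2.4]{Fo}.
\item[(S4)] Let $z$ be a holomorphic function on a Stein manifold. Let $dV$ be a smooth volume form, equal in local coordinates to $e^{-\varphi}$ times Lebesgue measure, with $i\partial\bar\partial\varphi\ge i\,dz\wedge d\bar z$. Then every smooth $\bar\partial$-closed form $g\,d\bar z$ equals $\bar\partial u$ for a smooth $u$ with $\int|u|^2\,dV\le\int|g|^2\,dV$. This is the H\"ormander--Demailly estimate \cite[Th\'eor\`eme~4.1]{De} for the anticanonical bundle.
\end{enumerate}

The next lemma is the usual argument with a universal denominator.

\begin{lemma}\label{finite}
Let $S$ be a Stein manifold, let $F:S\to\C^N$ be a proper holomorphic map, and let $E\subset S$ be compact and $\OO(S)$-convex. Call $y\in E$ exceptional if $F$ is not an immersion at $y$ or $F^{-1}(F(y))\ne\{y\}$. Then $\h{F(E)}=F(E)\cup\h B$ for some compact set $B$ consisting of images of exceptional points.
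\end{lemma}

\begin{proof}
The cokernel of $\OO_{\C^N}\to F_*\OO_S$ is coherent. Let $V$ be its support, and put $B=F(E)\cap V$. Only exceptional points of $E$ map into $V$.

The hull of $F(E)$ lies in the variety $F(S)$. Consider a point $p=F(y)$ outside $F(E)\cup V$. By Cartan's Theorem~A, some entire function $d$ with $d(p)\ne0$ annihilates the cokernel. Choose $f\in\OO(S)$ with $f(y)=1>\max_E|f|$. By Theorem~B, each function $(d\circ F)f^k$ is the pullback of an entire function. Taking $k$ large shows that $p\notin\h{F(E)}$.

Thus $\h{F(E)}\setminus F(E)\subset V$. The boundary of this set in $\h{F(E)}$ lies in $B$, and the local maximum principle finishes the proof.
\end{proof}

\section{Branched covers of the disc with Cantor fibers}\label{surfaces}

Let $B=2D$, $\phi_0(x)=x/10-1$, and $\phi_1(x)=x/10+1$. For a binary word $v=v_1\cdots v_n$ of length $|v|=n$, put $\phi_v=\phi_{v_1}\circ\cdots\circ\phi_{v_n}$ and $B_v=\phi_v(B)$. Set
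\[ \Lambda_n=\bigcup_{|v|=n}B_v,\qquad \Lambda=\bigcap_n\Lambda_n .\]
Then $\Lambda$ is a Cantor set of box dimension $\alpha=\log2/\log10<1/2$. The set $\Lambda_n$ contains the disc of radius $10^{-n}/2$ about each point of $\Lambda$.

\begin{lemma}\label{green}
There are a number $0<\kappa<1$ and a continuous subharmonic function $G:B\to[0,1)$ such that $G\circ\phi_0=G\circ\phi_1=\kappa G$ and $\{G<\kappa^n\}=\Lambda_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $\omega$ be the harmonic function on $B\setminus\ol\Lambda_1$ with boundary values $1$ on $\partial B$ and $0$ on $\partial\Lambda_1$. Set $G=\kappa+(1-\kappa)\omega$ on $B\setminus\Lambda_1$. Extend $G$ by the functional equation, and set $G=0$ on $\Lambda$. The resulting function is continuous and has the stated sublevel sets.

By Hopf's lemma, the outward normal derivative of $\omega$ along $\partial\Lambda_1$ is at least some $c_1>0$. Along $\partial B$ it is at most some $c_2$. If $10\kappa c_2\le c_1$, then $G$ is subharmonic across $\partial\Lambda_1$, and hence across every $\partial\Lambda_n$. At points of $\Lambda$ the submean inequality is trivial.
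\end{proof}

For each $n$ we define three \emph{switches of level $n$} by the following pairings of words:
\[
\text{(1)}\ \ 0\leftrightarrow1;\qquad
\text{(2)}\ \ 100\leftrightarrow0,\ \ 101\leftrightarrow11;\qquad
\text{(3)}\ \ 110\leftrightarrow0,\ \ 111\leftrightarrow10 .
\]
The switch $s$ of a given type exchanges $\phi_{vu}(x)$ and $\phi_{vu'}(x)$ whenever $x\in B$, $|v|=n$, and $u$ is paired with $u'$. It is a holomorphic involution, without fixed points, of an open set containing $\Lambda_{n+3}$. It preserves $\Lambda$, and it moves each point within its own disc of $\Lambda_n$. Define its \emph{exponent} by $e=|u'|-|u|$ on $B_{vu}$. Then
\begin{equation}\label{switch}
|e|\le2,\qquad e\circ s=-e,\qquad |s'|=10^{-e},\qquad G\circ s=\kappa^eG .
\end{equation}
Let $A_1,A_2,A_3$ be the parts of $\Lambda$ lying in the discs $B_{v0}$, $B_{v10}$, $B_{v11}$, respectively, where $|v|=n$. These three sets partition $\Lambda$, and the switch of type $k$ exchanges $A_k$ with $\Lambda\setminus A_k$.

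\begin{definition}\label{scheme}
A \emph{scheme} consists of finitely many disjoint horizontal segments $I_i=[a_i-2\delta_i,a_i+2\delta_i]\subset D$, called \emph{slits}, a switch $s_i$ with exponent $e_i$ for each slit, and a positive continuous function $r$ on $\ol{2D}\times\Lambda_m$. Here $m$ exceeds the level of each switch by at least three, and we require:
\begin{enumerate}
\item[(a)] $r(z,\cdot)$ is constant on each disc of $\Lambda_m$;
\item[(b)] for some $\gamma>0$, the function $r(z,x)+\gamma|z|^2$ is superharmonic in $z$;
\item[(c)] for $z$ near $I_i$ we have $r(z,x)=M_i\kappa^{-e_i(x)/2}(5-|z|^2)$, with $M_i$ constant.
\end{enumerate}
\end{definition}

Fix a scheme. For $1<b\le2$ and $0<\ep\le\kappa^{m+3}/\max r$, let
\[ \Omega_{b,\ep}=\{(z,x)\in bD\times\Lambda_m: G(x)<\ep r(z,x)\}\subset bD\times\Lambda_{m+3}.\]
By (c) and (\ref{switch}), the function $G/r$ is invariant under $s_i$ for $z$ near $I_i$, and so is the fiber of $\Omega_{b,\ep}$ over $z$. We cut $\Omega_{b,\ep}$ along each slit and reglue it by $s_i$.

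Precisely, let $J_i(t)=a_i+\delta_i(t+1/t)$. For $T>1$ close to $1$, take the quotient of
\[ \{(t,x): 1/T<|t|<T,\ (J_i(t),x)\in\Omega_{b,\ep}\}\]
by the free involution $(t,x)\mapsto(1/t,s_i(x))$. Attach these quotients to the part of $\Omega_{b,\ep}$ over the complement of the slits by means of $(t,x)\mapsto(J_i(t),x)$, $|t|>1$. The result is a complex surface $S_{b,\ep}$, possibly disconnected. On it $z$ is a holomorphic function and $G/r$ is a continuous function.

The \emph{core} of the scheme is the compact set
\[ E=\{|z|\le1,\ G/r=0\}\subset S_{b,\ep}.\]
The surfaces $S_{b,\ep}$ form a neighborhood basis of $E$. The map $z:E\to\ol D$ is onto and has totally disconnected fibers. Every function $f$ holomorphic near $E$ satisfies
\begin{equation}\label{maxE}
\max_E|f|=\max_{E\cap\{|z|=1\}}|f| .
\end{equation}
Indeed, among the points where $|f|$ is largest, choose one where $|z|$ is largest. If $|z|<1$ there, then keeping $x$ fixed gives an analytic disc in $E$ through that point. On this disc $f$ is constant and $z$ is not, which is a contradiction.

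Choose smooth functions $\chi_i:\C\to[0,1]$ with disjoint compact supports in $D$ such that $\chi_i=1$ near $I_i$. Set
\[ \ell(z,x)=\tfrac12\sum_i\chi_i(z)e_i(x).\]
This function is locally constant in $x$. Its derivatives in $z$ have bounds depending only on the $\chi_i$.

\begin{lemma}\label{stein}
The surface $S=S_{b,\ep}$ is Stein, and $E$ is $\OO(S)$-convex.
\end{lemma}

\begin{proof}
Near $I_i$ the positive function $\kappa^{\ell}(\ep r-G)$ is invariant under $s_i$. It therefore defines a function on $S$. In each chart $G-\ep r$ is plurisubharmonic. Hence for large $C$ the function
\[ \Phi_\ep=-\log\bigl(\kappa^\ell(\ep r-G)\bigr)+C|z|^2\]
is plurisubharmonic on $S$, and $\Phi_\ep+(b^2-|z|^2)^{-1}$ is an exhaustion function.

Let $t_i$ denote either solution of $J_i(t)=z$. The function
\[ |x|^2+\sum_i\chi_i(z)\bigl(|s_i(x)|^2+|t_i|^2+|t_i|^{-2}\bigr)+C'|z|^2\]
is well defined and smooth on $S$. Near each slit it is strictly plurisubharmonic in $(t,x)$. Elsewhere the terms other than $C'|z|^2$ have bounded second derivatives in $(z,x)$, and their $\partial^2/\partial x\partial\bar x$ derivative is at least $1$. So the function is strictly plurisubharmonic for large $C'$. Adding it to the exhaustion function, we see from (S1) that $S$ is Stein.

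The $\OO(S)$-hull $\widetilde E$ of $E$ is compact and lies in $\{|z|\le1\}$. Let $\mu=\max_{\widetilde E}G/r$, and suppose $\mu>0$. For $\mu<\ep'<\ep$, the function $\Phi_{\ep'}$ is plurisubharmonic near $\widetilde E$. As $\ep'$ decreases to $\mu$, its maximum on $\widetilde E$ tends to infinity, while its maximum on $E$ stays bounded. This contradicts (S2). Thus $\mu=0$ and $\widetilde E=E$.
\end{proof}

\begin{lemma}\label{embed}
Every holomorphic map from a neighborhood of $E$ to $\C^3$ can be approximated uniformly on $E$ by such maps $F$ for which $F|E$ is injective and $F(E)$ is polynomially convex.
\end{lemma}

\begin{proof}
Take $S=S_{b,\ep}$ inside the domain of the given map and relatively compact in a larger surface of the same kind. By (S3) we may assume that the given map $F_0:S\to\C^3$ is proper, and there is a bounded injective holomorphic immersion $h:S\to\C^5$. For each complex $3\times5$ matrix $A$, the map $F=F_0+Ah$ is proper.

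Consider the equation $F(y)=F(y')$ with $y\ne y'$, or the equation $dF_y(\xi)=0$ with $\xi\ne0$. For fixed $(y,y')$ or $(y,[\xi])$, it confines $A$ to an affine subspace of real codimension $6$ in $\R^{30}$, and this subspace depends smoothly on the data. If the data range over a set of Hausdorff dimension $\beta$, the set of all solutions (data, $A$) thus has dimension at most $\beta+24$. By the slicing inequality \cite[Theorem~7.7]{Ma}, for almost every $A$ the set of data solving the equation is empty if $\beta<6$ and has zero length if $\beta<7$.

The set $E\times E$ has dimension $4+2\alpha$. The projectivized tangent bundle of $S$ over $E$ has dimension $4+\alpha$. The set $E\times S$ has dimension $6+\alpha$. So for almost every $A$, the map $F$ is injective on $E$ and its exceptional points in $E$ form a set of zero length. Compact sets of zero length are polynomially convex \cite[Section~1.6]{St1}. Choose $A$ small, and apply Lemmas~\ref{finite} and~\ref{stein}.
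\end{proof}

\section{A hull of dimension one}\label{hullone}

The next lemma is the inductive step in the proof of Theorem~\ref{onedim}.

\begin{lemma}\label{refine}
Let $E$ be the core of a scheme, let $F$ be a holomorphic map from a neighborhood of $E$ to $\C^3$, and let $\eta>0$. Then there is a scheme, with core $E'$, having the following properties.
\begin{enumerate}
\item[(i)] There is a continuous map $\psi$ from $E'$ to a finite graph in $\C$ such that $|\psi-z|<\eta$.
\item[(ii)] There is a holomorphic map $F'$ from a neighborhood of $E'$ to $\C^3$ such that for each $y'\in E'$ some $y\in E$ satisfies $z(y)=z(y')$ and $\|F'(y')-F(y)\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The new scheme.} Divide the plane into a grid of squares of diameter less than $\eta$. For each square $Q$ whose interior meets $D$, choose a closed disc $D_Q$ in $D\cap\operatorname{Int}Q$ that misses the old slits. In the interior of $D_Q$ choose three discs with disjoint closures. Assign to them the three switches of level $n$, where $n\ge m$ will be large.

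Fix $M$ with $M\kappa>\max r$. Let $U$ be one of the small discs, $a$ its center, and $e$ the exponent of its switch. Choose a smooth function $\beta\ge0$ with compact support in $U$ and equal to $1$ near $a$. For $z\in U$ and $x\in\Lambda_{n+3}$ put
\[ r'(z,x)=\min\Bigl\{r(z,x)+\tau\beta(z)\log\frac1{|z-a|},\ \ M\kappa^{-e(x)/2}(5-|z|^2)\Bigr\}.\]
Put $r'=r$ outside the small discs. The second entry lies between $M\kappa$ and $5M/\kappa$. Hence $r'=r$ near $\partial U$, and
\[ \min r\le r'\le 5M/\kappa .\]
If $\tau>0$ is small, the first entry satisfies condition (b) with $\gamma/2$ in place of $\gamma$. The second entry satisfies (b) as well, and therefore so does $r'$. The first entry exceeds $5M/\kappa$ on a neighborhood of $a$, and we place a new slit in that neighborhood. This gives a scheme for every $n\ge m$.

The slits do not depend on $n$. We fix cutoff functions $\chi_i$ for all the slits, old and new, also independently of $n$.

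\emph{Proof of} (i). Fix $Q$, and number the slits in $D_Q$ so that $I_k$ carries the switch of type $k$. Let $U_k=J_k(\{1\le|t|\le T\})$, with $T>1$ close to $1$. On the part of $E'$ over $U_k$ define
\[ \theta(t,x)=|t|/t\quad(x\in A_k),\qquad \theta(t,x)=t/|t|\quad(x\in\Lambda\setminus A_k).\]
This is consistent with the gluing, since the switch exchanges $A_k$ with its complement. Over $\partial D_Q$ define $\theta=(z-c_Q)/\rho_Q$, where $c_Q$ and $\rho_Q$ are the center and radius of $D_Q$.

Let $P$ be $D_Q$ with the interiors of $U_1,U_2,U_3$ removed. Over $P$, the set $E'$ is the disjoint union of the three products $P\times A_k$. On each of them the boundary values of $\theta$ are independent of $x$. Their degree is $1$ on the outer boundary, and their degrees on the inner boundaries are $1$, $1$, and $-1$ in some order. Since $1=1+1-1$, they extend to a map of $P$ into the unit circle. Thus $\theta$ is defined and continuous over all of $D_Q$.

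Let $\psi_0=c_Q+\rho_Q\theta$ over each $D_Q$, and let $\psi_0=z$ elsewhere. This continuous map sends the part of $E'$ over $Q$ into $Q\setminus\{c_Q\}$. Composing it with the radial retractions $Q\setminus\{c_Q\}\to\partial Q$ gives $\psi$.

\emph{Proof of} (ii). Below, $c$ and $C$ denote positive constants independent of $n$. The map $F$ is holomorphic on some surface $S=S_{b,\ep_0}$ of the old scheme. Let $S'$ be the surface of the new scheme with parameters $b$ and $\ep=\kappa^{n+7}/(5M)$. The set $\Omega'$ from which it is built satisfies
\begin{equation}\label{depth}
bD\times\Lambda_{n+k}\subset\Omega'\subset bD\times\Lambda_{n+6}
\end{equation}
with $k$ independent of $n$. For large $n$, the part of $S'$ over the complement of the new slits is an open subset of $S$.

Let $\chi$ be the sum of the cutoff functions of the new slits. For $x\in\Lambda_n$, let $x^*$ be the center of the disc of $\Lambda_n$ containing $x$. Put
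\[ \widetilde F(z,x)=F(z,x)+\chi(z)\bigl(F(z,x^*)-F(z,x)\bigr).\]
Near the old slits $\widetilde F=F$. Near a new slit $\widetilde F=F(z,x^*)$, which is invariant under switches of level $n$. So $\widetilde F$ is smooth on $S'$. Moreover $\bar\partial\widetilde F=g\,d\bar z$, where
\[ \|g\|\le C10^{-n}\quad\text{and}\quad\|\widetilde F-F\|\le C10^{-n}.\]

Let $q_i(z)=(z-a_i)^2-4\delta_i^2$, let $dA$ denote area measure, and set
\[ dV=10^{-2\ell}e^{-C_1|z|^2}\prod_i|q_i(z)|^{-1}\,dA(z)\,dA(x).\]
Near $I_i$ we have $dA(z)/|q_i(z)|=dA(t)/|t|^2$, which is invariant under $t\mapsto1/t$. By (\ref{switch}), the form $10^{-e_i}dA(x)$ is invariant under $s_i$. Hence $dV$ is a smooth volume form on $S'$. Its local weights are $2\ell\log10+C_1|z|^2$ plus pluriharmonic functions. So (S4) applies for some $C_1$ independent of $n$. The total volume is at most $C$ times the area of $\Lambda_n$. We obtain a solution of $\bar\partial u=g\,d\bar z$ with
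\[ \int_{S'}\|u\|^2\,dV\le C\,10^{-2n}\cdot2^n10^{-2n}.\]

By (\ref{depth}), each point of $E'$ is the center of a bidisc with radii $c$ and $c10^{-n}$ in the coordinates $(z,x)$ or $(t,x)$. This bidisc maps at most two-to-one into $S'$, and the density of $dV$ on it is at least $c$. On the bidisc, $u$ is holomorphic in $x$, and its $\bar\partial$-derivative in the first variable is at most $C10^{-n}$. The submean inequality in $x$ and the Cauchy--Green formula in the first variable give
\[ \max_{E'}\|u\|^2\le C\,10^{2n}\int_{S'}\|u\|^2\,dV+C\,10^{-2n}\le C\,50^{-n}.\]
For large $n$, the map $F'=\widetilde F-u$ satisfies (ii), with $y$ the point of $E$ having the same coordinates as $y'$. Over a new slit, either set of coordinates for $y'$ may be used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onedim}]
We construct cores $E_j$, holomorphic maps $F_j$ near $E_j$, and compact polynomially convex sets $P_1\supset P_2\supset\cdots$ in $\C^3$ such that:
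\begin{enumerate}
\item[(a)] $F_j$ is injective on $E_j$, and $X_j=F_j(E_j)$ is a polynomially convex subset of the interior of $P_j$;
\item[(b)] the first component of $F_j$ differs from $z$ by less than $1/4$ on $E_j$;
\item[(c)] for $j\ge2$, the set $P_j$ is covered by finitely many open sets of diameter less than $1/j$, no three of which meet.
\end{enumerate}
Start with the scheme that has no slits and $r=5-|z|^2$. Then $E_1=\ol D\times\Lambda$. Take $F_1=(z,x,0)$, and let $P_1$ be a large ball.

Suppose stage $j-1$ is complete. Extend $z\circ F_{j-1}^{-1}$ from $X_{j-1}$ to a continuous function $\zeta$ on $\C^3$. There is a $\delta>0$ such that every connected set in the $\delta$-neighborhood of $X_{j-1}$ whose image under $\zeta$ has diameter at most $\delta$ has diameter less than $1/j$. Otherwise a Hausdorff limit would be a nondegenerate continuum in a fiber of $\zeta|X_{j-1}$, and these fibers are totally disconnected.

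Apply Lemma~\ref{refine} and then Lemma~\ref{embed}, with sufficiently small errors. We obtain $E_j$, $F_j$, and $\psi$ such that (b) holds and $F_j$ is injective on $E_j$. The set $X_j$ is polynomially convex, and it lies in the interior of $P_{j-1}$ and within $\delta$ of $X_{j-1}$. Also $|\zeta\circ F_j-\psi|<\delta/2$ on $E_j$. Thus $\psi\circ F_j^{-1}$ maps $X_j$ to a graph, and the components of its fibers have diameter less than $1/j$.

Each fiber is therefore covered by finitely many disjoint open sets of diameter less than $1/j$. The same sets cover all nearby fibers. Take a fine closed cover of the graph in which no three sets meet, pull it back, and split each member accordingly. This gives a finite closed cover of $X_j$ by sets of diameter less than $1/j$, no three of which meet. Enlarge them slightly to open subsets of $\C^3$. A small enough polynomially convex neighborhood $P_j$ of $X_j$ completes the induction.

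The set $P=\bigcap P_j$ is polynomially convex and has dimension at most one. Let $w_1$ be the first coordinate on $\C^3$, and put $X=P\cap\{|w_1|\ge3/4\}$. By (b) and (\ref{maxE}), the hull of each set $P_j\cap\{|w_1|\ge3/4\}$ meets $\{|w_1|\le1/4\}$. These sets decrease to $X$. So $\h X$ contains a point $p\notin X$, and $\h X\subset P$.

Since $\h X$ has dimension at most one, $p$ has an open neighborhood in $\h X\setminus X$ whose boundary $\Sigma$ in $\h X$ is totally disconnected. By the local maximum principle, $p\in\h\Sigma\setminus\Sigma$. By \cite[Lemma~4.2]{I1}, $p$ also lies in the hull of the largest perfect subset of $\Sigma$. That subset is a Cantor set, and its hull is nontrivial and contained in $P$. The hull cannot have dimension zero, by the Shilov idempotent theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{arc}]
Let $X$ be the Cantor set of Theorem~\ref{onedim}. By \cite[Theorem~1.3]{I3}, there is an arc, and also a simple closed curve, $J\supset X$ in $\C^3$ with $\h J=J\cup\h X$. This union has dimension one. If $\h X$ were contained in $J$, then points of $\h X\setminus X$ would have small neighborhoods with finite boundary, contrary to the local maximum principle. Hence $\h J\ne J$.
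\end{proof}

\section{One-dimensional sets in Peano continua}\label{peano}

From now on $Y$ is a Peano continuum with the disjoint arcs property, $d$ is its metric, and $K$ is a Cantor set in $Y$.

We consider pairs $(T,T_0)$ in which $T$ is a compact metric space of dimension at most one and $T_0$ is a closed, totally disconnected, nowhere dense subset. A continuous map $T\to Y$ is \emph{admissible} if it sends $T_0$ into $K$. A closed set $L\subset Y$ is \emph{thin} if $L\cap K$ is nowhere dense in $K$ and every path in $Y$ is a uniform limit of paths missing $L$. Finite unions of thin sets are thin.

The first two parts of the next lemma are relative versions of standard facts about $Z$-sets; compare \cite{Be}.

\begin{lemma}\label{gp}
Let $\mu:T\to Y$ be admissible.
\begin{enumerate}
\item[(i)] If $L$ is thin, then $\mu$ is a uniform limit of admissible maps missing $L$.
\item[(ii)] $\mu$ is a uniform limit of admissible embeddings with thin image.
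\item[(iii)] Let $U\subset T$ be open and nonempty, let $W\supset\mu(U)$ be open and connected, and let $x\in W$. Then some admissible map $\mu'$ agrees with $\mu$ off $U$ and satisfies $x\in\mu'(U)\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a fine finite open cover of $T$ in which no three members meet. Since $T_0$ is totally disconnected, we can arrange that each point of $T_0$ lies in only one member. Map $T$ to the nerve $\Gamma$, a finite graph, by a partition of unity. Send each vertex to the image under $\mu$ of a point of the corresponding member, chosen in $T_0$ when possible. Send the edges to short paths. The composition $T\to\Gamma\to Y$ is admissible and close to $\mu$.

To prove (i), move the vertices slightly off $L$, keeping in $K$ those that lie in $K$. Then push the edges off $L$. Their end points can be kept fixed, because $Y\setminus L$ is open and $Y$ is locally path connected.

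For (ii), note first that points are thin: of two disjoint approximations to one path, at most one contains a given point. Let $\{\beta_i\}$ be a dense sequence of paths. Thinness of the image of a map amounts to countably many open conditions. These are that each $\beta_i$ lie within $1/k$ of a path missing the image, and that the image contain no member of a countable base for $K$.

Each condition is dense among paths with given end points. For the second kind this holds because points are thin. For the first kind, push $\beta_i$ off the two end points, apply the disjoint arcs property, and restore the end points by very short paths. By Baire's theorem, the edges of $\Gamma$ can be given thin images. Hence the maps with thin image form a dense $G_\delta$ in the complete space of admissible maps.

Given disjoint closed sets $T_1,T_2\subset T$, choose $\Gamma$ so that they go into disjoint subgraphs. Make the image of the first subgraph thin, push the second off it, and rejoin the remaining edges by short paths. This shows that the admissible maps under which $T_1$ and $T_2$ have disjoint images form a dense open set. Baire's theorem now gives (ii).

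For (iii), choose an open set $U'$ with $\ol{U'}\subset U\setminus T_0$ and a point $a\in U'$. The set $W$ is path connected and locally path connected. By Kuratowski's extension theorem \cite[\S53]{Ku}, maps into such a space extend from closed subsets of one-dimensional compacta. Extend to $\ol{U'}$ the map that equals $\mu$ on $\partial U'$ and sends $a$ to $x$.
\end{proof}

Next we construct a cutoff function whose layers are filled by copies of a given map.

\begin{lemma}\label{cutoff}
Let $\mu:T\to Y$ be admissible with thin image $L$, and let $\sigma>0$. There is a continuous function $\tau:Y\to[0,1]$, equal to $1$ on $L$, with the following property. Every point $x$ with $\tau(x)>0$ lies in the image of an admissible map $\mu'$ such that $d(\mu',\mu)<\sigma$ and $|\tau\circ\mu'-\tau(x)|<\sigma$ on $T$.
\end{lemma}

\begin{proof}
For open $W\subset Y$, let $W^*$ be the union of the images of all admissible maps $\mu':T\to W$ with $d(\mu',\mu)<\sigma$. By Lemma~\ref{gp}(iii), $W^*$ is open. It contains $L$ if $W$ does. Also
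\[ (W\setminus L)^*=W^*\setminus L .\]
Indeed, a map through a point $x\notin L$ can be pushed off $L$ by Lemma~\ref{gp}(i). It can then be made to pass through $x$ again by Lemma~\ref{gp}(iii), applied in a small connected neighborhood of $x$ that misses $L$.

Starting from $W_0=Y$, choose successively smaller open neighborhoods $W_k$ of $L$ such that
\[ \ol W_k\subset W_{k-1}^*,\qquad \ol W_k\setminus W_{k+1}\subset(W_{k-1}\setminus\ol W_{k+2})^*\qquad(k\ge1).\]
The second condition holds once $W_{k+2}$ is small enough. This is because its left side is compact, and the open sets on its right side increase to $W_{k-1}^*\setminus L$ as $W_{k+2}$ shrinks to $L$.

Let $\tau_k:Y\to[0,1]$ be continuous, equal to $1$ on $\ol W_{k+1}$ and to $0$ off $W_k$. Take $m>2/\sigma$, and put $\tau=(\tau_1+\cdots+\tau_m)/m$. A point $x\in W_k\setminus W_{k+1}$ with $1\le k\le m$ lies on a map into $W_{k-1}\setminus\ol W_{k+2}$, where $|\tau-\tau(x)|\le2/m$. A point of $W_{m+1}$ lies on a map into $W_m$, where $\tau\ge1-1/m$.
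\end{proof}

Let $X$ be the Cantor set of Theorem~\ref{onedim}. Let $H$ be a component of $\h X$ that is not contained in $X$, and put $H_0=H\cap X$. By the Shilov idempotent theorem, each open and closed subset of $\h X$ is the hull of its intersection with $X$. Intersecting those that contain $H$, we get $H=\h{H_0}$. Since $H$ is a nondegenerate continuum, $H_0$ is nowhere dense in $H$. Thus $(H,H_0)$ is a pair of the kind considered above.

\begin{definition}
Let $g:Y\to\C^N$ be continuous. A \emph{$\delta$-leaf} for $g$ is an admissible map $\lambda:H\to Y$ such that $\|g\circ\lambda-\varphi\|<\delta$ on $H$ for some $\varphi\in P(H)^N$. The map $g$ is \emph{$\delta$-good} if every point of $Y$ lies on a $\delta$-leaf.
\end{definition}

\begin{lemma}\label{whisker}
Suppose $x'$ lies on a $\delta$-leaf for $g$, and $x$ is joined to $x'$ by a path on which $\|g-g(x')\|<\delta'$. Then $x$ lies on a $(\delta+\delta')$-leaf.
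\end{lemma}

\begin{proof}
Write $x'=\lambda(h)$, with $\lambda$ and $\varphi$ as in the definition. Let $W$ be the component of $\{\|g-g(x')\|<\delta'\}$ containing the path. Choose a neighborhood $U$ of $h$ such that $\lambda(U)\subset W$ and $\|\varphi-g(x')\|<\delta$ on $U$. Now apply Lemma~\ref{gp}(iii).
\end{proof}

The last lemma of this section produces $\eta$-good maps, for arbitrarily small $\eta$, with graphs near a compact set that does not depend on $\eta$.

\begin{lemma}\label{finger}
Let $f:Y\to\C^N$ be continuous, and let $Y_1,\ldots,Y_m$ be connected open sets covering $Y$. For each $j$, let $\lambda_j:H\to Y$ be admissible, with $y_j=\lambda_j(p_j)\in Y_j$ for some $p_j\in H$. Let $\Psi_j:\ol Y_j\times H\to\C^N$ be continuous maps such that
\[ \Psi_j(y,\cdot)\in P(H)^N,\qquad\Psi_j(y,p_j)=f(y),\qquad\Psi_j(y_j,h)=f(\lambda_j(h)).\]
Let $R\subset Y\times\C^N$ be the union over $j$ of the sets
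\[ \ol Y_j\times f(\ol Y_j)\qquad\text{and}\qquad\{(\lambda_j(h),\Psi_j(y,h)):y\in\ol Y_j,\ h\in H\}.\]
Then for every $\eta>0$ there is an $\eta$-good map $g:Y\to\C^N$ whose graph lies in the $\eta$-neighborhood of $R$.
\end{lemma}

\begin{proof}
Put $\beta=\eta/9$. Cover $Y$ by finitely many nonempty connected open sets $V_i$ such that each $f(V_i)$ has diameter less than $\beta$. For each $i$, choose $j=j(i)$ and a path $\gamma_i:[0,1]\to Y_j$ from $y_j$ to a point of $V_i$.

Let $T_i$ be a copy of $H$ with an interval $[0,1]$ attached by identifying $0$ with $p_j$. Let $T$ be the disjoint union of the $T_i$, and let $T_0$ be the union of the copies of $H_0$. Define $\mu_0:T\to Y$ to be $\lambda_j$ on the copy of $H$ in $T_i$ and $\gamma_i$ on its interval. Define $\Theta:T\times[0,1]\to\C^N$ on $T_i\times[0,1]$ by
\[ \Theta(h,t)=\Psi_j(\gamma_i(t),h)\quad(h\in H),\qquad
\Theta(s,t)=f\bigl(\gamma_i(\max\{s,t\})\bigr)\quad(s\in[0,1]).\]
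Then $\Theta$ is continuous, $\Theta(\cdot,0)=f\circ\mu_0$, and $(\mu_0(a),\Theta(a,t))\in R$ for all $a$ and $t$.

By Lemma~\ref{gp}(ii), there is an admissible embedding $\mu$ with thin image such that $d(\mu,\mu_0)<\beta$ and $\|f\circ\mu-f\circ\mu_0\|<\beta$. We may also require that $\mu$ send the free end of the $i$th interval into $V_i$. By Tietze's theorem there is a continuous map $\widetilde\Theta:Y\times[0,1]\to\C^N$ with
\[ \widetilde\Theta(x,0)=f(x),\qquad\widetilde\Theta(\mu(a),t)=\Theta(a,t)+f(\mu(a))-f(\mu_0(a)).\]
Choose $0<\sigma<\beta$ so that
\begin{equation}\label{close}
\|\widetilde\Theta(x,t')-\Theta(a,t)\|<\beta\quad\text{whenever }d(x,\mu(a))<\sigma\text{ and }|t'-t|<\sigma .
\end{equation}
Let $\tau$ be given by Lemma~\ref{cutoff}, and set
\[ g(x)=\widetilde\Theta(x,\tau(x)).\]
Where $\tau=0$ we have $g=f$, and every other point is within $\sigma$ of $\mu(T)$. So by (\ref{close}) the graph of $g$ is within $3\beta$ of $R$.

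Let $A$ be the set of points that lie on $3\beta$-leaves for $g$. We claim that
\begin{equation}\label{dichotomy}
\|g-f\|<2\beta\quad\text{on }Y\setminus A .
\end{equation}
We need only consider points $x$ with $t=\tau(x)>0$. Write $x=\mu'(a)$, with $\mu'$ as in Lemma~\ref{cutoff} and $a\in T_i$. By (\ref{close}), $\|g\circ\mu'-\Theta(\cdot,t)\|<\beta$ on $T$. Hence the restriction of $\mu'$ to the copy of $H$ in $T_i$ is a $\beta$-leaf. There are three cases.
\begin{itemize}
\item If $a$ is in that copy of $H$, then $x\in A$.
\item If $a=s\le t$ is in the interval, then $\Theta(\cdot,t)$ is constant on $[0,s]$. Lemma~\ref{whisker}, applied to the path $\mu'|[0,s]$, gives $x\in A$.
\item If $a=s>t$, then $\Theta(a,t)=\Theta(a,0)$, and (\ref{close}) gives $\|g(x)-f(x)\|<2\beta$.
\end{itemize}
This proves (\ref{dichotomy}). The second case, with $\mu'=\mu$ and $s=t=1$, also shows that $A$ meets every $V_i$.

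Now let $x\in V_i$ be arbitrary. Follow a path in $V_i$ from $x$ toward $A$, and stop at its first point in $\ol A$. By (\ref{dichotomy}), the image of this initial piece under $g$ has diameter at most $5\beta$. Adding a very short path, we join $x$ to a point of $A$ by a path whose image under $g$ has diameter less than $6\beta$. By Lemma~\ref{whisker}, $x$ lies on a $9\beta$-leaf.
\end{proof}

\section{Hulls of prescribed topological type}\label{prescribed}

We keep the notation of the preceding section. Assume that $Y$ has finite dimension $n$, and set $N=4n+15$.

\begin{lemma}\label{step}
Let $g:Y\to\C^N$ be $\delta$-good, and let $\ep>0$. Then there are compact sets $Z\subset\C^N$ and $R\subset Y\times Z$ such that:
\begin{enumerate}
\item[(i)] $Z$ is polynomially convex, contains no analytic discs, and lies within $5\delta$ of $g(Y)$;
\item[(ii)] $\|v-g(x)\|<5\delta$ for all $(x,v)\in R$;
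\item[(iii)] if $(x,v)$ and $(x',v)$ are in $R$, then $d(x,x')<\ep$;
\item[(iv)] for every $\eta>0$, some $\eta$-good map has its graph within $\eta$ of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y$ by nonempty connected open sets $Y_1,\ldots,Y_m$ of diameter less than $\ep/2$ whose images under $g$ have diameter less than $\delta$. Choose $\delta$-leaves $\lambda_j$ and points $p_j\in H$ with $y_j=\lambda_j(p_j)\in Y_j$. By Lemma~\ref{gp}(ii), applied to $m$ copies of $H$, we may assume that the $\lambda_j$ are embeddings with disjoint images.

Collapsing each $\lambda_j(H)$ to a separate point gives a compact metrizable space of dimension at most $n$. Embedding this space in $\R^{2n+1}$ gives a map $u:Y\to\R^{2n+1}$. Let $w:Y\to\C^3$ be a continuous extension of all the maps $\lambda_j^{-1}$. Use $(u,w)$ to identify $Y$ with a subset of $\R^{2n+1}\times\C^3\subset\C^{2n+4}$, retaining the original metric $d$. Regarding $\C^3$ as the last factor of $\C^{2n+4}$, we have
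\[ \lambda_j(h)=y_j+(h-p_j).\]

The nonempty fibers of $Y$ over $\R^{2n+1}$ are points and copies of $H$. So $Y$ is polynomially convex and contains no analytic discs. Moreover $P(Y)$ consists of the continuous functions whose composition with each $\lambda_j$ is in $P(H)$. Since the $\lambda_j$ are $\delta$-leaves, Tietze's theorem shows that $g$ is at distance less than $\delta$ from $P(Y)^N$. Choose a polynomial map $Q:\C^{2n+4}\to\C^N$ with $\|Q-g\|<\delta$ on $Y$.

Let $S$ be the disjoint union of $m$ copies of $\C^{2n+4}\times\C^3$. For a point $(y,h)$ of the $j$th copy, write $\xi=y-y_j$ and $k=h-p_j$. Call the point \emph{degenerate} if $\xi=0$ or $k=0$. Define polynomial maps on $S$ by
\begin{align*}
\Phi_j(y,h)&=Q(y)+Q(y_j+k)-Q(y_j),\\
G_j(y,h)&=\bigl(y+k;\ 0,\ldots,0,\ (\xi\otimes k,\ \xi\otimes k\otimes k),\ 0,\ldots,0\bigr),
\end{align*}
where the tensors occupy the $j$th of $m$ blocks. Each $G_j$ is proper, since bounds on $\|\xi+k\|$ and $\|\xi\|\|k\|$ give bounds on $\xi$ and $k$. At a nondegenerate point, the value of $G_j$ determines $j$, then $k$ by taking ratios of coordinates, and then $y$. So $G$ is an immersion there, and no other point of $S$ has the same image. At a degenerate point,
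\[ (\Phi_j,G_j)(y,h)=\bigl(Q(y+k),\,(y+k;0)\bigr).\]

Let $V=(\Phi,G)(S)$. Since $\dim S=2n+7$, the differences of points of $V$ lie in an algebraic cone of dimension at most $2(2n+7)+1=N$. A generic linear subspace of codimension $N$ meets this cone only at $0$. Hence there are arbitrarily small linear maps $A$ such that $(v_1,v_2)\mapsto v_1+Av_2$ is bi-Lipschitz on $V$. For such an $A$, put
\[ \Psi_j=\Phi_j+AG_j,\qquad f(y)=Q(y)+A(y;0).\]
Then $\Psi:S\to\C^N$ is proper, and $f$ is a proper holomorphic embedding of $\C^{2n+4}$. At a nondegenerate point $\Psi$ is an immersion, and no other point has the same image. At a degenerate point $\Psi_j(y,h)=f(y+k)$.

In particular, the hypotheses of Lemma~\ref{finger} hold. Let $R$ be the set defined there, so that (iv) holds. Let $\h Y_j\subset Y$ be the polynomial hull of $\ol Y_j$, and set
\[ Z=\bigcup_j\Psi_j(\h Y_j\times H).\]
Then $Z\supset f(Y)$ and $R\subset Y\times Z$. The degenerate points of $\h Y_j\times H$ map into $f(Y)$. By Lemma~\ref{finite}, applied first to $f$ and then to $\Psi$, the sets $f(Y)$ and $Z$ are polynomially convex. An analytic disc in $Z$ would either lie in $f(Y)$ or have a piece that lifts holomorphically to $Y\times H$. Both are impossible.

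We have $\|Q(y)-Q(y_j)\|<3\delta$ for $y\in\ol Y_j$, and hence for $y\in\h Y_j$. If $A$ is small enough, it follows that
\[ \|\Psi_j(y,h)-g(\lambda_j(h))\|<5\delta\ \text{ on }\h Y_j\times H,\qquad\|f-g\|<2\delta\ \text{ on }Y.\]
This gives (ii) and the rest of (i).

Finally, let $(x,v)\in R$. If $v\notin f(Y)$, then $v=\Psi_j(y,h)$ for a unique triple $(j,y,h)$, and $x=\lambda_j(h)$ is determined by $v$. If $v=f(y_0)$, then either $x=y_0$ or both points lie in some $\ol Y_j$. In both events $d(x,y_0)<\ep/2$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The given set $K$ contains a Cantor set, and the conclusion for that subset implies the conclusion for $K$. So we may assume that $K$ is a Cantor set.

Let $g_1=0$ and $\delta_1=1$. A constant map into $K$ is a $\frac12$-leaf for $g_1$, so $g_1$ is $\delta_1$-good by Lemma~\ref{whisker}. Given a $\delta_k$-good map $g_k$, apply Lemma~\ref{step} with $\ep=1/k$ to obtain $Z_k$ and $R_k$. Choose $0<\delta_{k+1}\le\delta_k/2$ so small that the closed $11\delta_{k+1}$-neighborhoods $Z_k'$ of $Z_k$ and $R_k'$ of $R_k$ satisfy:
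\begin{enumerate}
\item[(a)] the hull of $Z_k'$ lies within $\delta_k$ of $Z_k$;
\item[(b)] every holomorphic map $\sigma:D\to Z_k'$ has $\|\sigma'(0)\|<1/k$;
\item[(c)] if $(x,v)$ and $(x',v)$ are in $R_k'$, then $d(x,x')<1/k$.
\end{enumerate}
These are possible by polynomial convexity, Montel's theorem, and compactness, respectively. By parts (ii) and (iv) of Lemma~\ref{step}, there is a $\delta_{k+1}$-good map $g_{k+1}$ whose graph is within $\delta_{k+1}$ of $R_k$ and which satisfies $\|g_{k+1}-g_k\|<5\delta_k$.

The maps $g_k$ converge uniformly to a map $g$ with $\|g-g_k\|\le10\delta_k$. For every $k$, the graph of $g$ lies in $R_k'$ and its image lies in $Z_k'$. By (c), $g$ is injective, and hence an embedding. By (b), $g(Y)$ contains no analytic discs. By (a), the hull of $g(Y)$ lies within $16\delta_k$ of $g(Y)$ for every $k$, so $g(Y)$ is polynomially convex.

It remains to show that $g(Y)\subset\h{g(K)}$. Fix $x\in Y$ and $k$. Write $x=\lambda(h)$, where $\lambda$ is admissible and $\|g_k\circ\lambda-\varphi\|<\delta_k$ for some $\varphi\in P(H)^N$. Since $H=\h{H_0}$, the point $\varphi(h)$ lies in the hull of $\varphi(H_0)$. Since $\lambda(H_0)\subset K$, the set $\varphi(H_0)$ lies within $11\delta_k$ of $g(K)$. Also $\|\varphi(h)-g(x)\|<11\delta_k$. Letting $k\to\infty$, we obtain $|p(g(x))|\le\max_{g(K)}|p|$ for every polynomial $p$.
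\end{proof}

Corollary~\ref{manifolds} is the case in which $K$ is a Cantor set in the given space $Y$.

\begin{thebibliography}{99}

\bibitem{Be} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no.~380.

\bibitem{DF} H. G. Dales and J. F. Feinstein, \emph{Banach function algebras with dense invertible group}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1295--1304.

\bibitem{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{DL} J. Duval and N. Levenberg, \emph{Large polynomial hull with no analytic structure}, Complex Analysis and Geometry (Trento, 1995), Longman, Harlow, 1997, 119--122.

\bibitem{Fo} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

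\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{I1} A. J. Izzo, \emph{Spaces with polynomial hulls that contain no analytic discs}, arXiv:1801.02252.

\bibitem{I2} A. J. Izzo, \emph{A hull that contains no discs}, arXiv:1807.10963.

\bibitem{I3} A. J. Izzo, \emph{Polynomial hulls of arcs and curves}, arXiv:1912.10359.

\bibitem{IL} A. J. Izzo and N. Levenberg, \emph{A Cantor set whose polynomial hull contains no analytic discs}, arXiv:1801.03205.

\bibitem{ISW} A. J. Izzo, H. Samuelsson Kalm, and E. F. Wold, \emph{Presence or absence of analytic structure in maximal ideal spaces}, Math. Ann. \textbf{366} (2016), 459--478.

\bibitem{Ko} A. Kolmogoroff, \emph{\"Uber offene Abbildungen}, Ann. of Math. (2) \textbf{38} (1937), 36--38.

\bibitem{Ku} K. Kuratowski, \emph{Topology}, Vol.~II, Academic Press, 1968.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge Univ. Press, 1995.

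\bibitem{Na} R. Narasimhan, \emph{The Levi problem for complex spaces. II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem{Stol} G. Stolzenberg, \emph{A hull with no analytic structure}, J. Math. Mech. \textbf{12} (1963), 103--111.

\bibitem{St1} E. L. Stout, \emph{Polynomial Convexity}, Birkh\"auser, 2007.

\bibitem{St2} E. L. Stout, \emph{Algebras on surfaces}, Math. Scand. \textbf{116} (2015), 104--125.

\bibitem{Wa} J. J. Walsh, \emph{Monotone and open mappings on manifolds. I}, Trans. Amer. Math. Soc. \textbf{209} (1975), 419--432.

\bibitem{We} J. Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. \textbf{20} (1982), 129--135.

\end{thebibliography}

\end{document}
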